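\documentclass[11pt,a4paper,headings=normal,numbers=noenddot,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setkomafont{disposition}{\normalfont\bfseries}
\setkomafont{title}{\normalfont\Large}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\Hh}{\mathbb H}
\newcommand{\OP}{\mathbb{OP}}\newcommand{\HP}{\mathbb{HP}}
\newcommand{\Spin}{\mathrm{Spin}}\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Diff}{\mathrm{Diff}}\newcommand{\Ahat}{\widehat A}
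\newcommand{\std}{\mathrm{std}}\newcommand{\hq}{/\!\!/}
\newcommand{\cA}{\mathcal A}\newcommand{\cG}{\mathcal G}\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Wit}{Wit}\DeclareMathOperator{\Hom}{Hom}

\title{Cayley plane bundles, quaternionic blow-ups, and fibrewise positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By showing that the obstruction to fibrewise positive scalar curvature is
unchanged by quaternionic blow-ups, we give a short proof of Li's theorem that
some Cayley plane bundle over $S^8$ has both fibrewise positive scalar curvature
and nonzero Witten genus. The proof does not use the positive scalar curvature
cobordism category.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper, we give a simpler proof of the main theorem of Li \cite{Li26} on
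Cayley plane bundles with fibrewise positive scalar curvature (psc). Li's
argument runs through the psc cobordism category of Ebert and Randal-Williams
\cite{ERW22}. We replace that theory by one obstruction map, obtained directly
from the surgery theorem, and we evaluate this map by comparing two homology
classes.

\subsection*{Cayley bundles and the Witten genus}

A \emph{Cayley bundle} is a smooth bundle with fibre $\OP^2=F_4/\Spin(9)$. It is
\emph{homogeneous} if its structure group reduces to $F_4$, and then each fibre
inherits the symmetric metric $g_\std$. We write $\cR^+_\std(\OP^2)$ for the
space of psc metrics isotopic to $g_\std$.

The Witten genus $\Wit(M)$ of a closed String manifold is a modular form with
constant term $\Ahat(M)$. By work of Jung and Dessai, its rational kernel is
spanned by String total spaces of homogeneous Cayley bundles; see
\cite{Des09,McT14}. The model for this result is the work of Stolz and
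Kreck--Stolz on $\HP^2$-bundles and the Dirac index \cite{St92,KS93}.

General Cayley bundles are less rigid. The method of Krannich, Kupers and
Randal-Williams \cite{KKRW21} produces Cayley bundles over spheres with nonzero
$\Ahat$-genus \cite{Fre25,MS26}, and these have no fibrewise psc metric. Li
found that fibrewise psc, unlike homogeneity, does not force the rest of the
Witten genus to vanish.

\subsection*{Main results}

Let $\Delta$ be the normalized cusp form of weight $12$.

\begin{main}[Li]\label{thm:A}
Some smooth Cayley bundle $E_+\to S^8$ satisfies $\Wit(E_+)=\lambda\Delta$ with
$\lambda\ne0$ and carries a smooth fibrewise psc metric whose fibre metrics lie
in $\cR^+_\std(\OP^2)$. This bundle is not homogeneous.
\end{main}

We recall from \cite{Li26} what this implies for String bordism. If $M$ is
String and $\Ahat(M)=0$, then $\Delta$ divides $\Wit(M)$. The Witten genus is
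rationally onto \cite{McT14}, so $\Wit(M)=\Wit([E_+]\cdot y)$ for a rational
String bordism class $y$. Hence $[M]-[E_+]\cdot y$ is a rational combination of
homogeneous Cayley bundles. Conversely, shrinking the fibres of a fibrewise psc
bundle makes its total space psc, so a String total space has $\Ahat=0$. We
obtain the following.

\begin{corollary}[Li]
The kernel of $\Ahat$ on $\Omega_*^{\mathrm{String}}\otimes\Q$ is spanned by the
String total spaces of Cayley bundles with a fibrewise psc metric. The fibre
metrics may be taken in $\cR^+_\std(\OP^2)$.
\end{corollary}

\subsection*{Outline of the proof}

In Section~\ref{sec:smooth}, we choose a Cayley bundle $\xi$ over $S^8$ with
$\Ahat=0$ and $\Wit\ne0$. In Section~\ref{sec:obstruction}, we let the monoid of
psc metrics on a cylinder act at a puncture of the fibre. For the bundles that
concern us, a union of components of the space of fibrewise psc metrics is then
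a principal fibration. Its classifying map $o$ takes values in an $H$-space, so
it suffices to show that $o(\xi)$ is zero in rational homology. The surgery
theorem says that fibrewise surgeries and quaternionic blow-ups do not change
$o$.

In Section~\ref{sec:vanishing}, we produce a cycle of $16$-manifolds that is
null-homologous in its moduli space, and that becomes homologous to $\xi$ after
one blow-up and one surgery. This gives $o(\xi)=0$ in homology. The main point
is to place the centre of the blow-up in an ambient family whose homotopy below
the middle dimension is that of $B\Spin$. For such families, a theorem of
Galatius and Randal-Williams says that homology classes are determined by
characteristic numbers.

The choice of $\xi$, the transfer of Lemma~\ref{lem:transfer}, and the
realization of the centre by a family of $8$-manifolds follow \cite{Li26}; we
include the proofs. The splitting of $\HP^2$-bundles into two disk bundles is
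due to Ebert and Wiemeler \cite{EW24}. Combining the surgery theorem with the
stable homology of moduli spaces is the idea of \cite{BERW17}. Our generators
are a weak form of the stable metrics of \cite{ERW19}, and much stronger forms
of Lemma~\ref{lem:H} appear in \cite{Wal14,ERW22}, but we use no result of these
four papers. What is new is the ambient family, and the resulting proof by
blow-up invariance.

\section{Characteristic classes and the smooth bundle}\label{sec:smooth}

In this section, we recall the stable homology of moduli spaces and then select
the smooth bundle. Homology and cohomology are rational unless coefficients are
shown.

\subsection{Characteristic classes and moduli spaces}

We use two tangential structures $B\to BO(2n)$, namely
\[
B=B\Spin(16)\quad(2n=16),\qquad B=B_8:=B\Spin(8)\times B\Sp(1)\quad(2n=8).
\]
The second is a Spin structure together with a quaternionic line bundle $L$.
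For a structured bundle $\pi:E\to K$ with closed fibres and $c\in H^{2n+s}(B)$
with $s>0$, let
\[
\kappa_c(E)=\pi_!\,c(T_\pi E)\in H^s(K).
\]
In dimension $16$, only an orientation is needed to define these classes. If
$V$, $Q$ and $Q'$ are bundles with a common boundary, then the difference
\begin{equation}\label{eq:local}
\kappa_c(V\cup Q')-\kappa_c(V\cup Q)
\end{equation}
does not depend on $V$. It is zero if $Q$ and $Q'$ are trivial bundles extending
one trivialization of the boundary. Both facts follow by integrating
Chern--Weil forms of connections that are products near the boundary. We may
therefore define $\kappa_c$ for a bundle with trivialized boundary by closing it
up with any trivial bundle. The \emph{$\kappa$-numbers} of a class in $H_8(K)$
are the values on it of the monomials of degree $8$ in the classes $\kappa_c$.

Call a compact structured $2n$-manifold $W$ \emph{large} if $W\to B$ is
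$n$-connected and $W$ has at least $28$ connected summands $S^n\times S^n$, with
$L$ trivial on them if $2n=8$. Surgery on spheres of dimension less than $n$
makes any structured manifold large without changing its boundary. Let $\cM(W)$
be the path component of $W$ in the moduli space of structured bundles with
trivialized boundary. If $W$ is a large $16$-manifold with nonempty connected
boundary, then its relative Spin structures form a contractible space, and
$\cM(W)\simeq B\Diff_\partial(W)$.

\begin{theorem}[{\cite[Corollary~1.8]{GRW17}}]\label{thm:GRW}
Let $W$ be large. Through degree $8$, the ring $H^*(\cM(W))$ is the polynomial
algebra on the classes $\kappa_c$, where $c$ runs through a basis of
$H^{>2n}(B)$. Thus a class in $H_8(\cM(W))$ is determined by its
$\kappa$-numbers, and these can be prescribed freely.
\end{theorem}

The cited result compares $\cM(W)$ with an infinite loop space; see
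\cite[Section~4.1]{GRW20} for the translation into rational cohomology. It
imposes no connectivity condition on $\partial W$.

\subsection{Choice of the smooth family}

Let $N$ be the complement of an open geodesic ball in $\OP^2$. It is the disk
bundle of the octonionic Hopf fibration $S^{15}\to S^8$. A class
$\xi\in\pi_8B\Diff_\partial(N)$ gives an $N$-bundle over $S^8$, also denoted by
$\xi$. Gluing in $S^8\times D^{16}$ gives a Cayley bundle $E_\xi$. Its total
space is $7$-connected, hence String, and its bordism class is additive in
$\xi$.

\begin{proposition}\label{prop:xi}
There is a class $\xi$ for which $\Wit(E_\xi)$ is a nonzero multiple of
$\Delta$. In particular, $\Ahat(E_\xi)=0$.
\end{proposition}

\begin{proof}
Let $s_n$ be the $n$th power sum of the Pontryagin roots. Let
$\Lambda\subset\Omega_{24}^{SO}\otimes\Q$ be the subspace on which all
Pontryagin numbers involving $p_1$, $p_3$ or $p_5$ vanish. The numbers $s_6$,
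$s_2s_4$ and $s_2^3$ are coordinates on $\Lambda$. In terms of the Eisenstein
series $G_{2n}$, we have on $\Lambda$
\[
\Wit=w_6\,s_6+w_2w_4\,s_2s_4+\tfrac16w_2^3\,s_2^3,
\qquad w_n=\frac{2G_{2n}}{(2n)!};
\]
see \cite{Zag88}. Since $G_{12}$ and $G_4^3$ are a basis of the modular forms of
weight $12$, the kernel of $\Wit$ on $\Lambda$ is a line. We have
$\Wit(\OP^2)=0$, because it has weight $8$ and constant term $\Ahat(\OP^2)=0$.
The line is therefore spanned by $\OP^2\times M$, where $M$ is an almost
parallelizable $8$-manifold of nonzero signature. This product has nonzero
signature, so $\Wit$ is injective on the classes of signature zero in $\Lambda$.

The total space of a Cayley bundle over $S^8$ has cohomology only in degrees
divisible by $8$. It thus lies in $\Lambda$ and has signature zero. By Frenck
\cite[Corollary~C(ii) and Remark~1.1]{Fre25}, the fibre homotopy trivial bundles
among these span a two-dimensional subspace of $\Omega_{24}^{SO}\otimes\Q$. The
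Witten genus maps this subspace onto the forms of weight $12$. Clearing
denominators gives an element of $\pi_8B\Diff^+(\OP^2)$ whose Witten genus is a
nonzero multiple of $\Delta$.

Finally, the homotopy fibre of $B\Diff_\partial(N)\to B\Diff^+(\OP^2)$ is the
oriented frame bundle of $\OP^2$. Its seventh homotopy group is the cokernel of
$\pi_8\OP^2\to\pi_7SO(16)=\Z$, which is finite because $p_2(T\OP^2)\ne0$. So a
positive multiple of our element lifts to $\pi_8B\Diff_\partial(N)$.
\end{proof}

\section{From the surgery theorem to an obstruction map}\label{sec:obstruction}

In this section, we construct the map $o$, prove its invariance, and show that
its target is an $H$-space. Metrics are always products near the boundary, and
$\cR^+(V)_g$ is the space of psc metrics on $V$ with boundary value $g$.

\subsection{Tubes and exchanges}

Let $\nu$ be a Euclidean vector bundle of rank at least $3$, with a metric
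connection, over a closed Riemannian manifold. Let $a$ be the connection metric
with unit round fibres on its sphere bundle. If $a$ is psc, we call the disk
bundle $D(\nu)$ a \emph{tube}, and we give it the connection metric with torpedo
fibres and boundary value $a$. This metric is psc by O'Neill's formula: a
torpedo has at least the scalar curvature of its boundary sphere, and the
integrability tensor is largest at the boundary. See \cite[Section~3]{EW24}.

\begin{theorem}\label{thm:surgery}
Let $V$ be a compact manifold.
\begin{enumerate}
\item Suppose that $\partial V=\partial Q\sqcup M$, where $Q$ is a tube with
boundary value $a$. For each psc metric $g$ on $M$, gluing in $Q$ is a weak
equivalence $\cR^+(V)_{a\sqcup g}\to\cR^+(V\cup Q)_g$.
\item The restriction map $\cR^+(V)\to\cR^+(\partial V)$ is a Serre fibration.
\end{enumerate}
\end{theorem}

Part (i) is the Gromov--Lawson--Chernysh surgery theorem \cite{GL80,Che04},
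extended to nontrivial normal bundles by Korda\ss\ \cite{Kor24}; we quote it in
the form of \cite[Theorem~3.15]{EW24}. Part (ii) is \cite[Theorem~1.1]{EF21}.

An \emph{exchange} replaces a tube in the interior of a manifold by another tube
with the same Riemannian boundary. For example, in a $16$-manifold, a surgery on
$S^j\times D^{16-j}$ with $2\le j\le13$ is an exchange. A \emph{fibrewise
exchange} does the same with bundles of tubes, whose metrics and connections
vary continuously over the base.

\subsection{The obstruction map}

Let $\cA$ be the space of pairs $(t,g)$, where $t\ge0$ and $g$ is a psc metric
on $[0,t]\times S^{15}$ that is unit round at both ends. As with Moore loops,
concatenation makes $\cA$ a topological monoid. Let $\cG\subset\cA$ be the union
of the components that are invertible in $\pi_0\cA$.

For a compact manifold $W$ with boundary $S^{15}$, let $\cR(W)$ be the space of
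pairs $(t,g)$, where $g$ is a psc metric on $W\cup([0,t]\times S^{15})$ with
unit round boundary. Stretching a collar identifies $\cA$ and $\cR(W)$ with the
usual spaces of metrics up to weak equivalence, so Theorem~\ref{thm:surgery}
applies to them. The monoid $\cA$ acts on $\cR(W)$ from the right, and the
action commutes with that of $\Diff_\partial(W)$.

Call $h\in\cR(W)$ a \emph{generator} if the map $\cA\to\cR(W)$,
$\alpha\mapsto h\alpha$, is a weak equivalence. Call $W$ \emph{good} if it has a
generator. By Theorem~\ref{thm:surgery}(i), a tube bounded by the unit round
$S^{15}$ is good. This applies to $D^{16}$. It also applies to $N$, since the
round metric on $S^{15}$ is a connection metric for the octonionic Hopf
fibration \cite[Chapter~9]{Bes87}.

The generators form a union of components $\cR(W)^\times\subset\cR(W)$, which is
preserved by $\Diff_\partial(W)$. If $h$ is a generator, then $h\alpha$ is a
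generator exactly when $\alpha\in\cG$. Hence the orbit map
$\cG\to\cR(W)^\times$ is a weak equivalence, and the homotopy quotient
$\cR(W)^\times\hq\cG$ is weakly contractible.

Now let $E\to K$ be a bundle with good fibre $W$ and trivialized boundary. Write
$\cR(E)^\times\subset\cR(E)$ for the associated bundles with fibres
$\cR(W)^\times\subset\cR(W)$. Then $\cR(E)^\times\to K$ is a principal
$\cG$-fibration, and we define the \emph{obstruction map} to be its classifying
map
\begin{equation}\label{eq:o}
o(E):K\xleftarrow{\ \simeq\ }\cR(E)^\times\hq\cG\longrightarrow B\cG .
\end{equation}
Since $\cG$ is grouplike, the homotopy fibre of $o(E)$ is $\cR(E)^\times$; see
\cite[Section~7]{May75}. In particular, if $K$ is a CW complex and $o(E)$ is
null-homotopic, then $\cR(E)^\times\to K$ has a section. The construction
commutes with pullback, so $o(E)$ factors through the classifying map
$K\to B\Diff_\partial(W)$.

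\begin{lemma}\label{lem:exchange}
Let $E'$ arise from $E$ by a fibrewise exchange. If $E$ has good fibres, then so
does $E'$, and $o(E')\simeq o(E)$.
\end{lemma}

\begin{proof}
Write $E=V\cup Q$ and $E'=V\cup Q'$, and let $a_k$ be the common boundary metric
of the tubes over $k\in K$. Let $R\to K$ have as fibre over $k$ the space
defined like $\cR(W)$, but for $V_k$ and with the additional boundary condition
$a_k$. This is a Serre fibration by Theorem~\ref{thm:surgery}(ii). Gluing in the
tubes gives $\cA$-equivariant maps
\[
\cR(E)\longleftarrow R\longrightarrow\cR(E')
\]
over $K$, and they are weak equivalences on fibres by
Theorem~\ref{thm:surgery}(i). Under such a map, an element is a generator if and
only if its image is. Thus $E'$ has good fibres, and the two maps restrict to
equivalences of principal $\cG$-fibrations.
\end{proof}

\subsection{Detection in rational homology}

\begin{lemma}\label{lem:H}
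The space $B\cG$ is an $H$-space, up to weak equivalence. Hence the Hurewicz map
$\pi_8(B\cG)\otimes\Q\to H_8(B\cG)$ is injective.
\end{lemma}

\begin{proof}
Let $\Pi$ be $S^{16}$ with three open round disks removed. Define $\cR(\Pi)$
with one length parameter for each boundary sphere, so that it has three
commuting actions of $\cA$. Capping a boundary sphere with a torpedo is a weak
equivalence by Theorem~\ref{thm:surgery}(i). Choose $h\in\cR(\Pi)$ that becomes
isotopic to the round metric when all three spheres are capped. The double of a
torpedo is isotopic to the round metric as well. So when any two spheres are
capped, $h$ becomes isotopic to the torpedo on $D^{16}$, which is a generator.
It follows that $h$ is a generator for each of the three actions.

Each copy of $\cG$ acts by weak equivalences that commute with the other two
actions, so it preserves their generators. The three spaces of generators
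therefore coincide. Call this space $R$. Its homotopy quotient by any one copy
of $\cG$ is weakly contractible. Thus the map
\[
R\hq\cG^3\longrightarrow B\cG\times B\cG\times B\cG
\]
becomes a weak equivalence after projection to any two factors. Taking the first
two factors as coordinates, the third gives a map $B\cG\times B\cG\to B\cG$ that
is a weak equivalence on both axes. Precomposing with the inverses of these two
equivalences gives an $H$-space structure.

A connected $H$-space is a retract of the loop space of its suspension, so its
rational Hurewicz map is injective by the Cartan--Serre theorem
\cite[Appendix]{MM65}.
\end{proof}

\section{Vanishing of the obstruction on the Cayley family}\label{sec:vanishing}

Fix $\xi$ as in Proposition~\ref{prop:xi}. We first realize its $\kappa$-numbers
as the change caused by a blow-up. We then carry out this blow-up inside a
family of large manifolds, where Theorem~\ref{thm:GRW} applies.

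\subsection{The blow-up and its transfer}

The scalar action of $\Sp(1)$ on $S^7\subset\Hh^2$ extends to two fillings: the
disk $D^8$, and the disk bundle $D_\Hh\to S^4$ of the quaternionic Hopf
fibration. The \emph{quaternionic blow-up} replaces the $D^8$-bundle associated
with a quaternionic line bundle $L$ by the associated $D_\Hh$-bundle. Closing
both up with the $D^8$-bundle gives a linear $S^8$-bundle and the $\HP^2$-bundle
$\mathbb P(\Hh^2\oplus L)$, respectively.

Form these two bundles over $B_8$. Let $T$ denote their vertical tangent
bundles, and let $\gamma$ be the universal bundle of rank $8$. Fibre integration
defines
\[
\mu:H^{*}(B\Spin(16))\longrightarrow H^{*-8}(B_8),\qquad
\mu(c)=\int_{\HP^2}c(\gamma\oplus T)-\int_{S^8}c(\gamma\oplus T).
\]

\begin{lemma}\label{lem:transfer}
If $c\in H^{24}(B\Spin(16))$ and $\mu(c)=0$, then $c$ is a multiple of the
degree-$24$ part of the $\Ahat$-class.
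\end{lemma}

\begin{proof}
Write $c=c'+ec''$, where $e$ is the Euler class and $c',c''$ are polynomials in
the Pontryagin classes. We have $H^*(B_8)=\Q[p_1,p_2,p_3,e,c_2(L)]$ with
$p_4=e^2$. The class $\mu(c')$ is even in $e$ and $\mu(ec'')$ is odd, so both
vanish. For trivial $L$, the latter equals
$(\chi(\HP^2)-\chi(S^8))\,e\,c''(\gamma)=e\,c''(\gamma)$. As $c''$ has degree
$8$, this gives $c''=0$.

The sphere bundle does not contribute to $\mu(c')$, because its vertical tangent
bundle is stably pulled back from the base. The remaining term is a polynomial
in $p_1,\dots,p_4,c_2(L)$, and these classes are algebraically independent in
$H^*(B_8)$. It therefore vanishes with a bundle of any rank in place of
$\gamma$. So the Pontryagin number $c'$ is zero on $\mathbb P(\Hh^2\oplus L)$
for every $L$ over a closed oriented $16$-manifold. In particular, it is zero on
the ideal $I\subset\Omega_*^{SO}\otimes\Q$ generated by the manifolds
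$Y_n=\mathbb P(\Hh^2\oplus L)$, $n\ge2$, where $L$ is the tautological bundle
over $\HP^{n-2}$.

Let $\ell$ be the tautological line of the projective bundle $Y_n$, and let
$\pm x$ and $\pm z$ be the Chern roots of $\ell$ and $L$. The vertical tangent
bundle is stably $\Hom_\Hh(\ell,\Hh^2\oplus L)-\Hom_\Hh(\ell,\ell)$, and the
base does not contribute to $s_n$ for degree reasons. Hence
\[
s_n(TY_n)=4x^{2n}+(x+z)^{2n}+(x-z)^{2n}-(2x)^{2n}.
\]
Fibre integration sends $x^{2j}$ to $z^{2j-4}$ if $j\ge2$, and to zero
otherwise. Up to sign, we obtain
\[
s_n[Y_n]=4-4^n+2\sum_{j=2}^n\binom{2n}{2j}=-2(n-1)(2n+1)\ne0 .
\]
Thus the $Y_n$ and a K3 surface are polynomial generators of
$\Omega_*^{SO}\otimes\Q$, and $I$ has codimension one in degree $24$. The
$\Ahat$-genus also vanishes on $I$, since each $Y_n$ is Spin and psc. So $c'$ is
a multiple of it.
\end{proof}

\subsection{The centre and its two fillings}

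\begin{lemma}\label{lem:fillings}
There are a compact connected manifold $K$, a class $\sigma\in H_8(K)$, and
oriented bundles $Q,Q'\to K$ of compact $3$-connected $16$-manifolds with a
common boundary $P$, such that the following hold.
\begin{enumerate}
\item The bundle $Q'$ arises from $Q$ by two fibrewise exchanges.
\item The pairs of fibres $(Q_k,P_k)$ and $(Q'_k,P_k)$ are $7$-connected.
\item Let $\delta_c\in H^*(K)$ be the difference \eqref{eq:local}. Each monomial
of degree $8$ in the $\delta_c$ takes the same value on $\sigma$ as the
corresponding monomial in the $\kappa_c(\xi)$ takes on $[S^8]$.
\item The bundle $P$ contains a trivial subbundle $K\times D^{15}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $TS^8$ is stably trivial and $\Ahat(E_\xi)=0$, Lemma~\ref{lem:transfer}
gives a linear form $y$ on $H^{16}(B_8)$ with
\[
y(\mu(c))=\langle\kappa_c(\xi),[S^8]\rangle
\qquad\text{for all }c\in H^{24}(B\Spin(16)).
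\]
Make $D^8$ into a large $8$-manifold by surgery. By Theorem~\ref{thm:GRW}, its
moduli space has a homology class of degree $8$ on which $\kappa_b$ takes the
value $y(b)$ for each $b\in H^{16}(B_8)$, and on which all products vanish. This
class is the image of some $\sigma\in H_8(K)$, where $K$ is a finite connected
complex, which we thicken to a compact manifold. Close up the resulting smooth
bundle with $K\times D_\Hh$, taking $L$ trivial on this piece. We obtain a
bundle $X\to K$ of closed $3$-connected $8$-manifolds.

Let $P$, $Q$ and $\widehat Q$ be the bundles over $X$ associated with $L$ and
having fibres $S^7$, $D^8$ and $D_\Hh$. We regard them as bundles over $K$.
Property (iv) holds because $X$ and $L$ are trivial on $K\times D_\Hh$.

Choose a fibrewise metric on $X$ and a connection on $L$. As $K$ is compact,
scaling up the metric makes the connection metric on every $P_k$ psc. Then $Q_k$
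is a tube of rank $8$ over $X_k$. The round metric on $S^7$ is the connection
metric of the $\Sp(1)$-invariant Hopf connection. So $\widehat Q_k$ is a tube of
rank $4$ over $X_k\times S^4$ with the same boundary metric; compare
\cite[Lemma~3.7]{EW24}. The passage from $Q$ to $\widehat Q$ is our first
exchange.

The pair $(Q_k,P_k)$ is $7$-connected. By the Thom isomorphism,
$H_i(\widehat Q_k,P_k;\Z)$ vanishes for $i\le7$, except that it is $\Z$ for
$i=4$. We remove this group by one surgery. The bundle $\widehat Q$ contains the
trivial subbundle $K\times D_\Hh\times D_\Hh$, whose first $D_\Hh$ lies in $X$.
Let $u_1,u_2\in H_4(D_\Hh\times D_\Hh;\Z)$ be the same generator in the two
factors. Then $p_1$ vanishes on $u_2-u_1$, so this class is represented by an
embedded sphere with trivial normal bundle. The class $u_1$ comes from $P_k$,
while $u_2$ generates $H_4(\widehat Q_k,P_k;\Z)$ because the Hopf bundle has
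Euler number $\pm1$. Hence the sphere generates this group too. Let $Q'$ be the
result of surgery on it in every fibre. This is the second exchange. The trace
of the surgery shows that $Q'_k\cup e^{12}\simeq\widehat Q_k\cup e^5$ relative
to $P_k$. So $Q'_k$ is $3$-connected and $H_i(Q'_k,P_k;\Z)=0$ for $i\le7$, which
proves (ii).

The surgery takes place in a trivial subbundle, so it does not affect
\eqref{eq:local}. Taking a second copy of $Q$ for $V$ gives
$\delta_c=\kappa_{\mu(c)}(X)$. Now (iii) follows from the choice of $\sigma$,
since products vanish on $[S^8]$ as well.
\end{proof}

\subsection{The ambient family}

The fibres of $Q\cup Q'$ inherit the fourth homology of $X_k$, so they are not
large. We kill this homology by using a large filling of $P_k$ on the other
side. Instead of constructing such fillings over $K$, we parametrize all of
them. Let $*\in K$ be a basepoint.

\begin{lemma}\label{lem:ambient}
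There is a large $16$-manifold $V$ with boundary $P_*$ such that the following
hold.
\begin{enumerate}
\item $V$ has a connected summand $\OP^2$, and $V\cup Q_*=\OP^2\#U$ with $U$
simply connected and Spin null-bordant.
\item There are a fibration $p:Z\to K$ with fibre $B\Diff_\partial(V)$, and a
$V$-bundle $\cV\to Z$ with boundary $p^*P$ that restricts to the universal
bundle on this fibre.
\end{enumerate}
\end{lemma}

\begin{proof}
Make a second copy of $Q_*$ large by Spin surgeries, and take the connected sum
with $\OP^2$. The result $V$ is large because $\OP^2$ is $7$-connected. It
satisfies (i), since $U$ is Spin bordant to the double of $Q_*$. Adding summands
$S^8\times S^8$ preserves these properties.

We use Kreck's stable diffeomorphism theorem \cite[Theorem~2]{Kre99} in the
following case. Suppose that $V\to B\Spin$ is $8$-connected, that $f$ is a Spin
diffeomorphism of $\partial V$, and that $V\cup_f\overline V$ is Spin
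null-bordant. Then $f$ extends over $V\#r(S^8\times S^8)$ for some $r$.

Let $f$ be the monodromy of $P$ along a loop in $K$. It preserves the unique
Spin structure of the oriented, simply connected manifold $P_*$. It extends over
$Q_*$, so up to sign
\[
[V\cup_f\overline V]=[V\cup_fQ_*]-[V\cup Q_*]=0
\]
in Spin bordism. Kreck's theorem thus applies to $f$. Since $\pi_1K$ is finitely
generated, we may add enough summands $S^8\times S^8$ to $V$ that every
monodromy extends over $V$. The structure group of $P$ then reduces to the open
subgroup $\Gamma\subset\Diff(P_*)$ of diffeomorphisms that extend over $V$. We
obtain $Z$ and $\cV$ by pulling back the fibration
\[
B\Diff_\partial(V)\longrightarrow B\Diff(V)\longrightarrow B\Gamma
\]
and the universal bundle over $B\Diff(V)$ along the map $K\to B\Gamma$.
\end{proof}

\begin{proposition}\label{prop:zero}
We have $o(\xi)_*[S^8]=0$ in $H_8(B\cG)$.
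\end{proposition}

\begin{proof}
By Lemma~\ref{lem:fillings}(iv), a collar of $\partial\cV$ contains a trivial
subbundle $Z\times D^{16}$. Remove its interior from $\cV\cup p^*Q$ and from
$\cV\cup p^*Q'$. This gives bundles $\cW$ and $\cW'$ over $Z$ with trivialized
boundary $S^{15}$. Denote their fibres by $W$ and $W'$, and their classifying
maps by
\[
\beta:Z\to B\Diff_\partial(W),\qquad \beta':Z\to B\Diff_\partial(W').
\]
By Lemma~\ref{lem:fillings}(ii), gluing $Q_*$ or $Q'_*$ to $V$ adds only cells
of dimension at least $8$. The structure map stays $8$-connected, so $W$ and
$W'$ are large. Extending $\xi$ trivially from $N\subset V$ gives a map
$\iota:S^8\to B\Diff_\partial(V)\subset Z$.

We first compare the obstruction maps. There is a $2$-connected Spin bordism
from $S^{16}$ to $U$, and it has a handle decomposition with indices between $3$
and $14$. So $U$ arises from $S^{16}$ by surgeries that are exchanges, and these
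can be made to avoid two given disks. Consequently, $\iota^*\cW$ arises from
$\xi$ by fibrewise exchanges in a collar of the boundary.
Lemmas~\ref{lem:exchange} and~\ref{lem:fillings}(i) show that $W$ and $W'$ are
good, and that
\begin{equation}\label{eq:compare}
o(\cW)\circ\iota\simeq o(\xi),\qquad o(\cW)\simeq o(\cW').
\end{equation}

Next we choose a cycle in $Z$. By Theorem~\ref{thm:GRW} for $V$, the classes
$\kappa_c(\cW)$ restrict to polynomial generators of the cohomology of the fibre
of $p$, through degree $8$. By the Leray--Hirsch theorem, the map
\[
H^*(K)\otimes\Q[\kappa_c(\cW)]\longrightarrow H^*(Z)
\]
is an isomorphism through degree $8$. So there is a class $\tau\in H_8(Z)$ with
$p_*\tau=\sigma$ that annihilates the ideal generated by the $\kappa_c(\cW)$.

All $\kappa$-numbers of $\cW$ on $\tau$ are zero. Since
$\kappa_c(\cW')=\kappa_c(\cW)+p^*\delta_c$, Lemma~\ref{lem:fillings}(iii) shows
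that the $\kappa$-numbers of $\cW'$ on $\tau$ are those of $\xi$. These are also
the $\kappa$-numbers of $\iota^*\cW'$, which is trivial outside $N$.
Theorem~\ref{thm:GRW} for $W$ and $W'$ now gives
\[
\beta_*\tau=0,\qquad \beta'_*\tau=\beta'_*\iota_*[S^8].
\]
The maps $o(\cW)$ and $o(\cW')$ factor through $\beta$ and $\beta'$,
respectively. Together with \eqref{eq:compare}, this yields
\[
o(\xi)_*[S^8]=o(\cW')_*\iota_*[S^8]=o(\cW')_*\tau=o(\cW)_*\tau=0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem A}

It remains to turn the vanishing of the obstruction into a smooth family of
metrics in the standard component.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:zero} and Lemma~\ref{lem:H}, the class
$o(\xi)\in\pi_8B\cG$ has finite order $m$. Then $o(m\xi)$ is null-homotopic, so
the $N$-bundle $m\xi$ has a continuous family of generators $h_x$, $x\in S^8$.
Set $E_+=E_{m\xi}$. Its Witten genus is $m\Wit(E_\xi)$, a nonzero multiple of
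$\Delta$.

By Theorem~\ref{thm:surgery}(i), the metric $g_\std$ is isotopic to the union of
some $h\in\cR(N)$ with a torpedo. The metric $h_*$ over the basepoint is a
generator, so $h$ lies in the component of $h_*\alpha$ for some $\alpha\in\cA$.
Cap each $h_x\alpha$ with a torpedo, and absorb the attached cylinder into
$D^{16}$ by stretching. This gives a continuous fibrewise psc metric on $E_+$
that lies in $\cR^+_\std(\OP^2)$ over the basepoint. Since $S^8$ is simply
connected, the structure group reduces to the identity component of
$\Diff(\OP^2)$, and the metric lies in $\cR^+_\std(\OP^2)$ over every point.

To make it smooth, cover $S^8$ by small trivializing open sets, freeze the
family at one point of each, and patch with a smooth partition of unity.
Positivity of scalar curvature is open in the $C^2$ topology. For a fine enough
cover, the straight path from the old family to the new one therefore consists
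of fibrewise psc metrics. So the smooth family lies in the standard component
too.

Finally, $\pi_8BF_4=\pi_7F_4$ is finite. Every homogeneous Cayley bundle over
$S^8$ thus has vanishing Pontryagin numbers, and $E_+$ is not homogeneous.
\end{proof}

\end{document}
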